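\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hankel operators with logarithmic singularities]{Point and continuous spectra of Hankel operators with logarithmic singularities}
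\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hankel operators in $L^2(\R_+)$ with kernels $h(t+s)$, where $h(t)=P(\ln t)t^{-1}$. Yafaev's spectral theorem for polynomials $P$ is extended to all real functions of symbol type with finite or infinite limits at $\pm\infty$, for example to arbitrary real powers of $|\ln t|$. Its assertions on the point spectrum are also made sharp. The eigenvalues never accumulate at infinity. The multiplicities of $\lambda$ and $-\lambda$ are linked by an exact relation, and the degree of $P$ in the multiplicity bound is replaced by the number of sign changes of the sign-function. For polynomials of every degree the new bound is attained on a dense set of those for which it allows eigenvalues, although embedded eigenvalues are generically absent. The kernel $(\ln^3t+2\zeta(3))t^{-1}$ produces infinitely many embedded eigenvalues.
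\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
This paper deals with the Hankel operators
\begin{equation}\label{H}
(Hu)(t)=\int_0^\infty h(t+s)u(s)\,ds,\qquad h(t)=P(\ln t)\,t^{-1},
\end{equation}
in $L^2(\R_+)$, where $P$ is a real function. The choice $P=1$ gives the Carleman operator $\mathbf C$, which the Mellin transform turns into multiplication by $\pi/\cosh\pi\xi$.

If $P$ is regular enough and has finite limits at $\pm\infty$, then each limit contributes a band of absolutely continuous spectrum. This goes back to J.~S.~Howland \cite{Ho}, who also excluded the singular continuous spectrum by the Mourre method; see also \cite{Y2}. For finite limits, the absence of the singular continuous spectrum was recently obtained in \cite{MLZ} under the sole condition $P''(x)=O(x^{-2})$.

Unbounded $P$ were treated by D.~R.~Yafaev \cite[Theorem~1.1]{Y}; see also \cite{Y1,Y4}. Let $P$ be a monic polynomial of degree $n\ge1$. His theorem states that $H$ has no singular continuous spectrum, that $0$ and $\infty$ are the only possible accumulation points of eigenvalues, and that the limiting absorption principle holds with logarithmic weights. The multiplicity $\nu(\lambda)$ of the absolutely continuous spectrum equals $1$ for odd $n$ and $1+\sgn\lambda$ for even $n$. Finally, $\mu(\lambda)=\dim\ker(H-\lambda)$ satisfies
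\begin{equation}\label{Yb}
2\mu(\lambda)+\nu(\lambda)\le n,\qquad\lambda\ne0 .
\end{equation}
The proof passes through a differential operator of order $n$ and is therefore tied to polynomials. It does not tell whether the eigenvalues really can accumulate at infinity, whether embedded eigenvalues exist, or whether \eqref{Yb} is sharp.

\medskip
{\bf 1.2.}
We answer these three questions and remove the hypothesis that $P$ is a polynomial. Put $\la x\ra=(1+x^2)^{1/2}$.

\begin{assumption}\label{ass}
The function $P\in C^\infty(\R)$ is real, the limits $p_\pm=\lim_{x\to\pm\infty}P(x)\in[-\infty,\infty]$ exist, and
\[
|P^{(k)}(x)|\le C_k\la P(x)\ra\la x\ra^{-k},\qquad k=1,2,\dots.
\]
\end{assumption}

Besides polynomials, this allows $P(x)=c_\pm|x|^{\alpha_\pm}(\ln|x|)^{\beta_\pm}$ for large $\pm x$, with arbitrary real $c_\pm,\alpha_\pm,\beta_\pm$.

Let $I_\pm$ be the open interval with endpoints $0$ and $\pi p_\pm$, and let $\nu(\lambda)\in\{0,1,2\}$ be the number of these intervals containing $\lambda$. The set of thresholds is $\cT=\{0,\pi p_+,\pi p_-\}\cap\R$. We call an eigenvalue $\lambda$ \emph{embedded} if $\lambda\in(I_+\cup I_-)\setminus\cT$. Following \cite{Y3}, a continuous polynomially bounded real function $Q$ is called the \emph{sign-function} of $h$ if
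\begin{equation}\label{sign}
h(t)=\int_0^\infty e^{-tz}Q(-\ln z)\,dz,\quad\text{that is,}\quad P(x)=\int_0^\infty e^{-s}Q(x-\ln s)\,ds .
\end{equation}
In this case, for $\lambda>0$, we denote by $N(\lambda)$ the number of sign changes of $Q$ on the set $\{x:\pi|Q(x)|>\lambda\}$.

\begin{theorem}\label{main}
Under Assumption~\ref{ass} the operator \eqref{H} is essentially self-adjoint on $C_0^\infty(\R_+)$, and its closure has the following properties.
\begin{enumerate}[\rm(i)]
\item The singular continuous spectrum is empty. The eigenvalues form a bounded set. Outside $\cT$ they have finite multiplicities and no accumulation points.
\item For $\sigma>1/2$ the function $\la\ln t\ra^{-\sigma}(H-z)^{-1}\la\ln t\ra^{-\sigma}$ is H\"older continuous in norm, with any exponent $\alpha<\min(\sigma-1/2,1)$, up to the real axis away from $\cT$ and the eigenvalues.
\item The absolutely continuous part of $H$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(I_+)\oplus L^2(I_-)$.
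\item If $\lambda$ is an embedded eigenvalue, then $-\lambda$ is an eigenvalue. If $0<\lambda<\pi\min|p_\pm|$ and one of the points $\pm\lambda$ is an eigenvalue, then
\begin{equation}\label{mult}
2\mu(\lambda)+\nu(\lambda)=2\mu(-\lambda)+\nu(-\lambda).
\end{equation}
If in addition $h$ has a sign-function, then the number \eqref{mult} does not exceed $N(\lambda)$.
\item For all but countably many $c\in\R$, the operator corresponding to $P+c$ has no embedded eigenvalues, and all its non-threshold eigenvalues are simple.
\end{enumerate}
\end{theorem}

When both limits are infinite, $\cT=\{0\}$ and (iv) covers all $\lambda>0$. In particular, let $P$ be a monic polynomial of degree $n\ge1$. Its sign-function $Q=\Gamma(1-d/dx)^{-1}P$ is again a monic polynomial of degree $n$, and every such $Q$ occurs.

\begin{corollary}\label{cor}
Let $P$ be a real monic polynomial of degree $n\geq 1$, and let $Q$ change sign $N$ times. Every eigenvalue of $H$ satisfies
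\begin{equation}\label{new}
0<|\lambda|<\pi\max\{|Q(x)|:x\in\R,\ Q'(x)=0\},\qquad 2\mu(\lambda)+\nu(\lambda)\le N .
\end{equation}
Thus $H$ is purely absolutely continuous if $N\le1$, and it has no embedded eigenvalues if $N\le2$. For odd $n$ the point spectrum is symmetric about $0$, including multiplicities.
\end{corollary}

Our second theorem shows that the multiplicity bound is optimal and that accumulation at zero cannot be excluded even for embedded eigenvalues.

\begin{theorem}\label{sharp}
{\rm(i)} Let $Q_0$ be a real monic polynomial of degree $n$ with $N\ge2$ real roots, counted with multiplicity. Fix a neighborhood of $Q_0$ in the space of real monic polynomials of degree $n$. For every sufficiently small $\lambda>0$ it contains a polynomial $Q$ with exactly $N$ real roots, all simple, such that the operator with sign-function $Q$ satisfies
\[
2\mu(\lambda)+\nu(\lambda)=2\mu(-\lambda)+\nu(-\lambda)=N .
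\]

{\rm(ii)} Let $h(t)=(\ln^3t+b\ln t+2\zeta(3))\,t^{-1}$, where $\zeta$ is the Riemann function. If $b\ge\pi^2/2$, then $H$ is purely absolutely continuous. If $b<\pi^2/2$, then $H$ has infinitely many embedded eigenvalues.
\end{theorem}

So \eqref{Yb} is attained at an eigenvalue for every $n\ge2$, but only if all roots of $Q$ are real and simple. The closure of the set of polynomials $Q$ producing embedded eigenvalues consists exactly of the polynomials with at least three real roots. By Theorem~\ref{main}(v), the set itself meets each line $Q+\R$ in at most countably many points.

\medskip
{\bf 1.3.}
In the variable $x=\ln t$ the operator $H$ is pseudodifferential, with principal symbol $\pi P(x)/\cosh\pi\xi$. Although $\cosh\pi\xi$ is not an admissible weight of the Weyl--H\"ormander calculus, the function $1+\la P(x)\ra/\cosh\pi\xi$ is one. This observation replaces the reduction to differential operators in \cite{Y}, and it lets us use the Mourre method, as Howland did for bounded $P$.

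The results on the point spectrum rest on the following fact. The derivative or the primitive of an embedded eigenfunction is again an eigenfunction, with the opposite eigenvalue. Formally this is integration by parts. The work lies in the decay estimates, the first of which uses weights of the type introduced by Froese and Herbst \cite{FH}. We combine this fact with a rank two commutation relation, of the kind used for bounded Hankel operators in \cite{MPT,Pu}, and with the idea behind Descartes' rule of signs.

For polynomial $Q$, the eigenvalue equation is a form of the Baxter equation of the periodic Toda chain. To prove Theorem~\ref{sharp} we use its solutions found by Gutzwiller \cite{Gu} and by Pasquier and Gaudin \cite{PG}, and we adapt their cancellation of poles to polynomials with non-real roots. For the related operators $2\cosh D+V(x)$, degenerate bound states at the Toda spectrum were observed in \cite{GM}, and a hierarchy of intermediate decay conditions was pointed out in \cite{BGR}.

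\medskip
{\bf 1.4.}
Section~2 sets up the calculus, and Section~3 treats the continuous spectrum. The decay of eigenfunctions is studied in Section~4. Theorem~\ref{main} and Corollary~\ref{cor} are completed in Section~5, and Theorem~\ref{sharp} is proved in Section~6. The behavior of the resolvent at thresholds is not studied.

\medskip
{\bf 1.5.}
We identify $u\in L^2(\R_+)$ with $f(x)=e^{x/2}u(e^x)\in L^2(\R)$ and put $D=-id/dx$. The space $L^2_s$ has the norm $\|f\|_s=\|\la x\ra^sf\|$, and $\cD=\bigcap_sL^2_s$, $\cD'=\bigcup_sL^2_s$. The relation $a\asymp b$ means $cb\le a\le Cb$ with positive constants. Assumption~\ref{ass} is in force throughout.

\section{Hankel operators as pseudodifferential operators}

{\bf 2.1.}
We use the Weyl calculus of the metric $\la x\ra^{-2}dx^2+d\xi^2$. A \emph{weight} is a function $w>0$ such that $w(y,\eta)\asymp w(x,\xi)$ for $|x-y|\le\la x\ra/2$, $|\xi-\eta|\le1$, and
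\[
w(y,\eta)\le Cw(x,\xi)\big(1+|x-y|+\la x\ra|\xi-\eta|\big)^C
\]
everywhere. The class $S(w)$ is defined by the estimates $|\partial_x^j\partial_\xi^kb|\le C_{jk}w\la x\ra^{-j}$, and $\Op(b)$ is the operator with Weyl symbol $b$. We need three facts from \cite[\S\S18.5, 18.6]{Hor}. Each holds uniformly on bounded sets of symbols.
\begin{enumerate}[\rm(a)]
\item If $b_j\in S(w_j)$, then $\Op(b_1)\Op(b_2)=\Op(b_1\#b_2)$, where
\[
b_1\#b_2\sim b_1b_2+(2i)^{-1}\{b_1,b_2\}+\cdots,\qquad\{b_1,b_2\}=\partial_\xi b_1\partial_xb_2-\partial_xb_1\partial_\xi b_2 .
\]
The terms are bidifferential expressions, and the remainder after $M$ terms lies in $S(w_1w_2\la x\ra^{-M})$.
\item If $b\in S(\la x\ra^r)$, then $\Op(b):L^2_s\to L^2_{s-r}$ is bounded.
\item (Sharp G\aa rding inequality.) If $0\le b\in S(1)$, then $(\Op(b)f,f)\ge-C\|f\|^2_{-1/2}$.
\end{enumerate}

By Assumption~\ref{ass}, $|(\ln\la P\ra)'|\le C\la x\ra^{-1}$, and hence $\la P(x)\ra\le C\la x\ra^n$ for some integer $n$. Put
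\[
m(x,\xi)=1+\la P(x)\ra/\cosh\pi\xi,\qquad m_1=m,\qquad m_2=\la\xi\ra m .
\]
The function $m$ satisfies the first condition on a weight. Outside the region described in that condition, $1+|x-y|+\la x\ra|\xi-\eta|\ge c\la y\ra$. Since $1\le m\le C\la x\ra^n$, the second condition follows. Thus $m_1,m_2$ are weights, and $m\in S(m)$.

\medskip
{\bf 2.2.}
Let $\ell(s)=\ln(2\cosh(s/2))$, $P_1=P$ and $P_2=P-P'$. Let $K_j$ be the operator with kernel
\[
K_j(x,y)=e^{-j\ell(x-y)}P_j\big((x+y)/2+\ell(x-y)\big).
\]
Then $K_1=H$, while $K_2(x,y)=-e^{x+y}h'(e^x+e^y)$ will be needed in Section~4. We have
\begin{equation}\label{ker}
|K_j(x,y)|\le C\la x\ra^n\la x-y\ra^ne^{-j|x-y|/2},
\end{equation}
so that the integral operator $H$ acts in $\cD$ and in $\cD'$. The symbol of $K_j$ is
\[
a_j(x,\zeta)=\int_\R e^{-is\zeta-j\ell(s)}P_j(x+\ell(s))\,ds ;
\]
it is analytic for $|\Im\zeta|<j/2$. Set $v_1(\zeta)=\pi/\cosh\pi\zeta$ and $v_2(\zeta)=\pi\zeta/\sinh\pi\zeta$.

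\begin{lemma}\label{symb}
Let $\Phi(x)$ be real, $\Phi'\in S(1)$ and $|\Phi'|\le\beta<j/2$. Put $\zeta=\xi+i\Phi'(x)$. Then
\[
a_j(x,\zeta)-P(x)v_j(\zeta)\in S(m_j\la x\ra^{-1/2}),
\]
and the symbol of $e^\Phi K_je^{-\Phi}$ equals $a_j(x,\zeta)$ modulo $S(m_j\la x\ra^{-1})$. For fixed $\beta$, both statements are uniform for $\Phi'$ in bounded subsets of $S(1)$.
\end{lemma}

\begin{proof}
The symbol in question is
\[
\int_\R e^{-is\zeta-j\ell(s)}e^{r(x,s)}P_j(x+\ell(s))\,ds,\qquad r=\Phi(x+\tfrac s2)-\Phi(x-\tfrac s2)-s\Phi'(x).
\]
Since $\beta<j/2$, the region $|s|\ge\la x\ra^{1/4}$ contributes $O(\la x\ra^{-\infty})$ to this integral and to its derivatives. For the other $s$ we have $\partial_x^p\partial_s^lr=O(\la x\ra^{-p-2l/3})$, because $r$ vanishes to third order at $s=0$ and $\Phi'''\in S(\la x\ra^{-2})$. Apply Taylor's formula to $e^r$ in $s$ and to $P_j(x+\ell)$ in $\ell$. We obtain a finite sum of terms
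\begin{equation}\label{terms}
e_l(x)\frac{P_j^{(k)}(x)}{k!}\int_\R e^{-is\zeta-j\ell(s)}s^l\ell(s)^k\,ds,
\end{equation}
where $e_0=1$, $e_1=e_2=0$ and $e_l\in S(\la x\ra^{-2l/3})$. With enough terms, the remainder and any prescribed number of its derivatives are bounded by any prescribed power of $\la x\ra^{-1}$, uniformly in $\xi$. The terms with $l=0$ form the same expansion of $a_j(x,\zeta)$.

The integrals in \eqref{terms} are derivatives in $\zeta$ and $w$, at $w=0$, of the beta integral
\[
\int_\R e^{-is\zeta-(j-w)\ell(s)}ds=\frac{\Gamma(\frac{j-w}2+i\zeta)\,\Gamma(\frac{j-w}2-i\zeta)}{\Gamma(j-w)},
\]
which equals $v_j(\zeta)$ for $w=0$. By the Stirling and Cauchy formulas, all of them are $O(\la\xi\ra^je^{-\pi|\xi|})$. Moreover,
\[
\la P(x)\ra\la\xi\ra^je^{-\pi|\xi|}\le C\la x\ra^{1/2}m_j .
\]
Indeed, this is clear if $\la\xi\ra\le\la x\ra^{1/2}$, and otherwise the left side is bounded. Hence \eqref{terms} belongs to $S(m_j\la x\ra^{1/2-k-2l/3})$. Since also $P'v_2\in S(m_2\la x\ra^{-1})$, both assertions follow.
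\end{proof}

In particular, the symbol $a=a_1\in S(m)$ of $H$ is real and even in $\xi$, and
\begin{equation}\label{prin}
a-Pv_1\in S(m\la x\ra^{-1/2}),\qquad m\asymp\la a\ra .
\end{equation}

\begin{lemma}\label{ell}
Let $b\in S(m)$, $z\in\mathbb C$, and let $|a-z|\ge c>0$ on the support of $b$ for large $|x|$. Then, for every $M$,
\[
b=e\#(a-z)+r,\qquad e\in S(1),\quad r\in S(\la x\ra^{-M}).
\]
Consequently $\Op(b)f\in\cD$ whenever $f\in\cD'$ and $(H-z)f\in\cD$.
\end{lemma}

\begin{proof}
A part of $b$ supported in a bounded set of $x$ can be included in $r$. After removing it, we have $|a-z|\ge c'm$ on the support of $b$ by \eqref{prin}. Take $b/(a-z)$ as the first approximation to $e$. By (a), the error is a symbol in $S(m\la x\ra^{-1})$ supported in the same set, plus an admissible remainder. Now iterate.
\end{proof}

Take $b=1$ and $z=\pm i$. All $L^2$ solutions of $Hf=\pm if$ lie in $\cD$, where $H$ is symmetric, and so they vanish. Thus $H$ is essentially self-adjoint on $C_0^\infty$, and its closure has the domain $\{f\in L^2:Hf\in L^2\}$. The lemma also shows that $(H\pm i)^{-1}\cD\subset\cD$ and that
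\begin{equation}\label{rel}
\|\Op(b)f\|_s\le C(\|Hf\|_s+\|f\|_s),\qquad b\in S(m).
\end{equation}

\section{The continuous spectrum}

{\bf 3.1.}
Fix a real $\lambda\notin\cT$ and put $\theta=\tanh\pi\xi$. We say that the end $x\to\pm\infty$ is \emph{open} if $\lambda\in I_\pm$, that is, if $\pi p_\pm/\lambda>1$. For small $\delta$ and large $x_0$ consider the set
\[
Z=\{(x,\xi):|x|\ge x_0,\ |a(x,\xi)-\lambda|\le\delta\}.
\]
By \eqref{prin}, on $Z$ the weight $m$ is bounded, $\pi P(x)/\cosh\pi\xi$ is close to $\lambda$, and $\partial_\xi a$ is close to $-\pi\lambda\theta$. Hence $Z$ lies over the open ends, and $|\xi|\ge c$, $|\partial_\xi a|\asymp1$ on $Z$.

Over an open end, $a(x,0)/\lambda>1$ and $a(x,\xi)\to0$ as $\xi\to\infty$. So the equation $a=\lambda$ has exactly two solutions $\xi=\pm k(x)$ there. Implicit differentiation gives $k'\in S(\la x\ra^{-1})$. Altogether we get $2\nu(\lambda)$ curves. Outside strips of any fixed width around them, $|a-\lambda|\ge c>0$ for large $|x|$.

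\medskip
{\bf 3.2.}
We use the Mourre theorem \cite{Mo} in the form given in \cite[Theorem~2.2]{JMP}. The invariance of the domain of $H$ under the group generated by $A$, which is assumed there, follows from the hypotheses below; see \cite{GG}.

\begin{proposition}\label{JMP}
Let $H$ and $A$ be self-adjoint. Suppose that $[(H-i)^{-1},A]$ and all commutators $[\cdots[H,A],\dots,A]$ are bounded. Suppose that, for one of the signs, the spectral projection $E(\Delta)$ of $H$ for a bounded open interval $\Delta$ satisfies
\[
\pm E(\Delta)\,i[H,A]\,E(\Delta)\ge cE(\Delta)-K
\]
with $c>0$ and a compact $K$. Then the eigenvalues of $H$ in $\Delta$ have finite total multiplicity. For $j\geq1$ and $\sigma>j-1/2$, the operators $\la A\ra^{-\sigma}(H-z)^{-j}\la A\ra^{-\sigma}$, $\Im z\ne0$, are uniformly bounded for $\Re z$ in compact subsets of $\Delta$ containing no eigenvalues.
\end{proposition}

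Put $A=-\Op(x\theta\la a\ra^{-1})$. Its symbol belongs to $S(\la x\ra m^{-1})$. By Nelson's commutator theorem with the comparison operator $\la x\ra$, the operator $A$ is essentially self-adjoint on $\cD$. By (a), all multiple commutators of $H$ with $A$ have symbols in $S(1)$. Since $(H\pm i)^{-1}$ preserve $\cD$, the commutator $[(H-i)^{-1},A]$ is bounded too.

On $Z$ the symbol of $i[H,A]$ is
\[
b=\la a\ra^{-1}\big(\pi\theta^2Pv_1+xP'v_1\theta'\big)+O(\la x\ra^{-1/2}).
\]
The term $xP'v_1\theta'$ tends to zero on $Z$ as $x\to\pm\infty$. Indeed, if $p_\pm$ is infinite, then $|xP'v_1|\le Cm$ and $|\xi|\to\infty$. If $p_\pm$ is finite, then $P''=O(x^{-2})$, and Taylor's formula gives $xP'\to0$. Thus $b\sgn\lambda\ge c$ on $Z$ for large $x_0$, and
\[
b\sgn\lambda+C(a-\lambda)^2m^{-2}+C\la x\ra^{-1}\ge c
\]
everywhere. By (a)--(c), for $f$ in the domain of $H$,
\[
\sgn\lambda\,(i[H,A]f,f)\ge c\|f\|^2-C\|(H-\lambda)f\|\,\|f\|-C\|f\|_{-1/2}^2 .
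\]
Let $\Delta$ be a short interval around $\lambda$. By \eqref{ker}, the operator $\mathbf 1_{\{|x|<R\}}H$ is Hilbert--Schmidt for every $R$. As $0\notin\overline\Delta$, it follows that $\la x\ra^{-1/2}E(\Delta)$ is compact. Hence Proposition~\ref{JMP} applies.

The operator $\la A\ra^\sigma\la x\ra^{-\sigma}$ is bounded for integers $\sigma\ge0$ by (b), and for all $\sigma\ge0$ by interpolation. Therefore, locally away from the thresholds and the eigenvalues,
\begin{equation}\label{pow}
\|\la x\ra^{-\sigma}(H-z)^{-j}\la x\ra^{-\sigma}\|\le C,\qquad\sigma>j-1/2 .
\end{equation}
Let $s>1/2$. The difference of the resolvents at nearby points $z,z'$ of one half-plane is $O(1)$ from $L^2_s$ to $L^2_{-s}$, and it is $O(|z-z'|)$ from $L^2_{s+1}$ to $L^2_{-s-1}$. By interpolation it is $O(|z-z'|^\alpha)$ from $L^2_{s+\alpha}$ to $L^2_{-s-\alpha}$. This proves Theorem~\ref{main}(ii), and also (i) except for the boundedness of the point spectrum.

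\medskip
{\bf 3.3.}
To find the multiplicity we count approximate solutions. Let
\[
\cN=\{f\in\cD':(H-\lambda)f\in\cD\},\qquad[f,g]=i((H-\lambda)f,g)-i(f,(H-\lambda)g).
\]
This Hermitian form on $\cN$ vanishes if one of its arguments belongs to $\cD$.

\begin{proposition}\label{N}
Let $\lambda\notin\cT$ and $\nu=\nu(\lambda)$. Then $\dim\cN/\cD=2\nu$, the form $[\cdot,\cdot]$ has signature $(\nu,\nu)$ on $\cN/\cD$, and $\cN\cap L^2=\cD$. In particular, $\ker(H-\lambda)\subset\cD$.
\end{proposition}

\begin{proof}
Consider one of the curves, say $\xi=k(x)$ over the end $x\to+\infty$. Put $\tau=\xi-k(x)$ and $\alpha(x)=\partial_\xi a(x,k(x))$. In a strip $\Sigma=\{x>x_0,\ |\tau|<\epsilon\}$ we have $a-\lambda=e_0\tau$, where $e_0$ and $e_0^{-1}$ obey the estimates of $S(1)$. We construct formal series $e\sim\sum_{j\ge0}e_j$ and $\kappa\sim\sum_{j\ge1}\kappa_j(x)$, with terms in $S(\la x\ra^{-j})$, such that
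\[
a-\lambda=e\#(\tau-\kappa)\quad\text{in }\Sigma .
\]
If the error after $j$ steps is $\rho\in S(\la x\ra^{-j})$, we put $\kappa_j=-\rho(x,k(x))/\alpha(x)$ and $e_j=(\rho+e_0\kappa_j)/\tau$. The new error lies in $S(\la x\ra^{-j-1})$. Since $\{e_0,\tau\}=-\alpha'$ on the curve, the first step gives
\begin{equation}\label{kap}
\kappa=i\alpha'/(2\alpha)+O(x^{-2}).
\end{equation}

Take asymptotic sums, extend $k$, $\kappa$ and $\alpha$ smoothly so that they vanish for $x<0$, and put $T=D-k-\kappa$. Its symbol belongs to the class with the weight $\la\tau\ra$. Let $\chi\in S(1)$ be supported well inside $\Sigma$ and equal to $1$ in a thinner strip for large $x$. The expansion in (a) is local and $e$ is formally invertible. Hence there are $e,\tilde e\in S(1)$ such that
\begin{equation}\label{fact}
\begin{split}
(H-\lambda)\Op(\chi)&=\Op(e)\,T\Op(\chi),\\
T\Op(\chi)&=\Op(\tilde e)(H-\lambda)\Op(\chi)
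\end{split}
\end{equation}
modulo operators mapping $\cD'$ into $\cD$.

Let $\psi$ be a smooth function equal to $0$ for $x<0$ and to $\exp\big(i\int_0^x(k+\kappa)\big)$ for $x>1$. Then $T\psi\in C_0^\infty$, and $|\psi|\asymp1$ for $x>1$ by \eqref{kap}. If $b\in S(m)$ vanishes in a strip around the curve for large $x$, then $\Op(b)\psi\in\cD$. For the part of $b$ supported at large positive $x$, this follows by dividing by $\tau-\kappa$ as in Lemma~\ref{ell}. For the rest it follows from (a) and the support of $\psi$. Thus $\Op(\chi)\psi-\psi$ and $T\Op(\chi)\psi$ belong to $\cD$, and $\psi\in\cN$ by \eqref{fact}. Dividing $\chi(\partial_\xi a-\alpha)$ by $\tau$, we also find that
\begin{equation}\label{vel}
\Op(\partial_\xi a)\psi-\alpha\psi\in L^2 .
\end{equation}
Since $H$ commutes with complex conjugation, $\bar\psi$ plays the same role for the curve $\xi=-k(x)$.

Let now $f\in\cN$. By Lemma~\ref{ell}, $f$ coincides modulo $\cD$ with the sum of the functions $\Op(\chi)f$ over all curves, and $[H,\Op(\chi)]f\in\cD$. So $T\Op(\chi)f\in\cD$ by \eqref{fact}. Integrating this first order equation from infinity, we get $\Op(\chi)f-c\psi\in\cD$ for some $c\in\mathbb C$. Hence the functions $\psi,\bar\psi$ of the open ends span $\cN/\cD$.

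To compute the form, let $\vartheta\in C_0^\infty(\R)$ equal $1$ near zero and be monotone on each half-line. Put $\vartheta_R(x)=\vartheta(x/R)$. Then $[f,g]=\lim_{R\to\infty}(i[\vartheta_R,H]f,g)$. Since $\vartheta_R-1=O(R^{-1/2})$ in $S(\la x\ra^{1/2})$, the symbol of $i[\vartheta_R,H]+\vartheta_R'\Op(\partial_\xi a)$ is $O(R^{-1/2})$ in $S(m\la x\ra^{-3/2})$. We already know that $\cN\subset L^\infty+\cD\subset L^2_{-3/4}$. So \eqref{rel} and \eqref{vel} give
\begin{equation}\label{flux}
[\psi,g]=-\lim_{R\to\infty}\int\vartheta_R'\,\alpha\,\psi\,\bar g\,dx,\qquad g\in\cN .
\end{equation}
It follows that $[\psi,\psi]\ne0$ and that functions attached to different ends are orthogonal. As $H$ is real, $[\psi,\bar\psi]=0$ and $[\bar\psi,\bar\psi]=-[\psi,\psi]$. This gives the dimension and the signature. Finally, if $g\in\cN\cap L^2$, then \eqref{flux} vanishes for every curve, because $\|\vartheta'_R\|\to0$. Hence $g\in\cD$.
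\end{proof}

\medskip
{\bf 3.4.}
Suppose that $\lambda\notin\cT$ is not an eigenvalue, and put
\[
\delta_\lambda=(2\pi i)^{-1}\big((H-\lambda-i0)^{-1}-(H-\lambda+i0)^{-1}\big):\cD\to\cD' .
\]
By the spectral theorem, the multiplicity of the absolutely continuous spectrum equals the rank of $\delta_\lambda$ for almost all $\lambda$. The range of $\delta_\lambda$ consists of solutions of $(H-\lambda)f=0$. It therefore embeds in $\cN/\cD$ as an isotropic subspace, and its dimension is at most $\nu$.

Conversely, let $g$ belong to a $\nu$-dimensional subspace of $\cN$ on which the form is positive definite. Put $r=(H-\lambda)g$ and suppose that $\delta_\lambda r=0$. The function $\lambda'\mapsto(\delta_{\lambda'}r,r)$ is nonnegative and, by \eqref{pow}, smooth near $\lambda$. So it is $O((\lambda'-\lambda)^2)$. Hence $r=(H-\lambda)f$ for some $f\in L^2$, and $f\in\cD$ by Proposition~\ref{N}. Then $[g,g]=[g-f,g-f]=0$, that is, $g=0$. Thus the rank of $\delta_\lambda$ equals $\nu$, which proves Theorem~\ref{main}(iii).

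\section{Eigenfunctions of embedded eigenvalues}

{\bf 4.1.}
This section is devoted to the following result.

\begin{theorem}\label{pair}
Let $u$ be an eigenfunction of $H$ with eigenvalue $\lambda\notin\cT$. If $\lambda\in I_-$, then $u(0)=0$ and $u'$ is an eigenfunction with eigenvalue $-\lambda$. If $\lambda\in I_+$, then $u_1(t)=\int_0^tu(s)ds$ is an eigenfunction with eigenvalue $-\lambda$.
\end{theorem}

Fix $\vs=\pm1$ such that the end $\vs x\to+\infty$ is open. From now on, $\chi$ is a smooth nondecreasing function equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. By Proposition~\ref{N}, $f(x)=e^{x/2}u(e^x)$ belongs to $\cD$.

\begin{lemma}\label{decA}
We have $e^{\vs x/4}f\in L^2(\R)$.
\end{lemma}

\begin{proof}
For $R\ge1$ put
\[
\omega(x)=\tfrac14\chi(\vs x)(1+|x|/R)^{-1},\qquad\Phi(x)=\vs\int_0^x\omega,\qquad g=e^\Phi f\in\cD .
\]
The functions $\omega$ are bounded in $S(1)$, so that all constants below are independent of $R$. By Lemma~\ref{symb}, $\Op(b)g=0$, where $b$ equals
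\[
b_0=a(x,\xi+i\vs\omega)-\lambda
\]
modulo $S(m\la x\ra^{-1})$. The function $a-Pv_1$ is real for real arguments, and Lemma~\ref{symb} bounds its derivative in $\zeta$. Therefore
\[
\Im b_0=-\vs\,\frac{\pi P(x)\sinh\pi\xi\,\sin\pi\omega}{|\cosh\pi(\xi+i\omega)|^2}+O(\omega m\la x\ra^{-1/2}).
\]
Put $q=\bar b_0m^{-2}+i\vs(\sgn\lambda)\theta m^{-1}\in S(m^{-1})$. For large $\vs x$ the signs of $P$ and $\lambda$ coincide, whence
\begin{equation}\label{pos}
\Re(qb_0)\ge|b_0|^2m^{-2}+\omega\big(c\,\theta^2|P|v_1(\xi)m^{-1}-C\la x\ra^{-1/2}\big).
\end{equation}

Let $\delta$ be small and $\vs x$ large. Where $|b_0|\ge\delta m$, the first term makes the right side of \eqref{pos} at least $\delta^2/2$. Where $|b_0|\le\delta m$, the weight $m$ is bounded and $Pv_1(\xi+i\vs\omega)$ is close to $\lambda$. At such points $|P|v_1(\xi)\ge c$ and, the end being open,
\[
\cosh\pi\xi\ge|\cosh\pi(\xi+i\omega)|\ge1+c .
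\]
In both cases $\Re(qb_0)\ge c\,\omega$. For $\vs x\le1$ we have $\omega=0$ and $\Re(qb_0)=b_0^2m^{-2}\ge0$. Thus $\Re(qb_0)\ge c\,\omega-C\la x\ra^{-1}$ everywhere, and (a)--(c) yield
\[
0=\Re(\Op(q)\Op(b)g,g)\ge\int\big(c\,\omega-C\la x\ra^{-1}\big)|g|^2dx .
\]
For $\vs x\ge2$ we have $8|x|\omega\ge\min(|x|,R)$. So there is $x_1$ such that, for all $R\ge x_1$,
\[
\int_{\vs x>x_1}\omega e^{2\Phi}|f|^2dx\le C\int_{\vs x<x_1}e^{2\Phi}|f|^2dx\le C' .
\]
It remains to let $R\to\infty$.
\end{proof}

\medskip
{\bf 4.2.}
We need a rate of decay beyond the poles of $v_1$ at $\pm i/2$. These poles disappear if the equation is differentiated in $t$ or integrated by parts in $s$:
\begin{equation}\label{diff}
\lambda u'(t)=\int_0^\infty h'(t+s)u(s)\,ds,\qquad\lambda u_1'(t)=-\int_0^\infty h'(t+s)u_1(s)\,ds .
\end{equation}
There are no boundary terms, since $u_1(s)=O(s^{1/2})$. Put $\phi(x)=u(e^x)$ if $\vs=-1$ and $\phi(x)=u_1(e^x)$ if $\vs=1$. In both cases
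\begin{equation}\label{phi}
K_2\phi-\vs\lambda\phi'=0,\qquad e^{-\vs x/4}\phi\in L^2(\R).
\end{equation}
For $\vs=-1$ the inclusion is Lemma~\ref{decA}. For $\vs=1$ the function $e^{-x/4}\phi$ is the convolution of $e^{x/4}f\in L^2$ with $e^{-x/4}\mathbf 1_{\{x>0\}}$.

\begin{lemma}\label{decB}
We have $e^{\beta\vs x}\phi\in L^2(\R)$ for all $\beta\in[-1/4,3/4]$.
\end{lemma}

\begin{proof}
This time put
\[
\omega(x)=-\tfrac14+\chi(\vs x)\big(1-\chi(\vs x/R)\big)\in[-\tfrac14,\tfrac34],\qquad\Phi(x)=\vs\int_0^x\omega,
\]
so that $g=e^\Phi\phi\in L^2$. Again all constants are independent of $R$. Let $\zeta=\xi+i\vs\omega$. By \eqref{phi} and Lemma~\ref{symb}, $\Op(b)g=0$, where modulo $S(m_2\la x\ra^{-1/2})$ the symbol $b\in S(m_2)$ equals
\[
Pv_2(\zeta)-i\vs\lambda\zeta=\frac\lambda\pi\,v_2(\zeta)X,\qquad X=\rho+\sin\pi(\omega-i\vs\xi),\quad\rho=\frac{\pi P(x)}\lambda .
\]
For large $\vs x$ we have $\rho\ge1$. If $\omega\ge0$, then $|X|^2\ge\rho^2+\sinh^2\pi\xi$. If $-1/4\le\omega\le0$, then
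\[
|\Im X|\ge2^{-1/2}|\sinh\pi\xi|,\qquad\Re X\ge\rho-2^{-1/2}(1+|\sinh\pi\xi|).
\]
In both cases $|X|\ge c(\rho+\cosh\pi\xi)$. Since $|v_2(\zeta)|\asymp\la\xi\ra/\cosh\pi\xi$, we get $|b|\ge c\,m_2$ for $\vs x\ge x_1$, with $x_1$ large.

Apply the operator with symbol $\chi(\vs x/x_1)/b\in S(m_2^{-1})$ to the equation $\Op(b)g=0$. This gives $\|\chi(\vs x/x_1)g\|\le C\|g\|_{-1}$. Hence, for some $x_2$,
\[
\|g\|^2\le C\int_{\vs x<x_2}|g|^2dx\le C' .
\]
Letting $R\to\infty$, we obtain the assertion on the half-line $\vs x>0$. On the other half-line it follows from \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
By Lemma~\ref{decB}, $e^{\vs x/2}\phi\in\cD$. For $\vs=1$ this means that $u_1\in\cD$. By \eqref{diff} the function $Hu_1+\lambda u_1\in L^2(\R_+)$ is constant, and hence it is zero.

For $\vs=-1$, relations \eqref{phi} and \eqref{ker} show that $e^{-x/2}\phi'\in\cD$, that is, $u'\in\cD$. So $u(0)$ exists, and it is zero because $\phi\in L^2(\R)$. Integration by parts in the first equation \eqref{diff} now gives $Hu'=-\lambda u'$.
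\end{proof}

This proves the first assertion of Theorem~\ref{main}(iv).

\section{The point spectrum}

{\bf 5.1.}
Let $(Lu)(z)=\int_0^\infty e^{-tz}u(t)dt$. In $L^2(\R_+)$ the operator $L$ is bounded, self-adjoint and injective, and $L^2=\mathbf C$. Put $\cE_\lambda=L\ker(H-\lambda)$; this space consists of functions analytic for $\Re z>0$. For $\lambda\notin\cT$, Theorem~\ref{pair} says that
\begin{equation}\label{shift}
z\,\cE_\lambda\subset\cE_{-\lambda}\ \text{ if }\lambda\in I_-,\qquad z^{-1}\cE_\lambda\subset\cE_{-\lambda}\ \text{ if }\lambda\in I_+ .
\end{equation}
For bounded Hankel operators the next lemma is in essence known; see \cite{MPT,GP}.

\begin{lemma}\label{str}
Let $\lambda\notin\cT$ and $d=\mu(\lambda)\ge1$. There is a function $F_0$ such that $F_0,z^2F_0,\dots,z^{2d-2}F_0$ is a basis of $\cE_\lambda$ and $z^{2j+1}F_0\in\cE_{-\lambda}$ for $0\le j\le d-2$.
\end{lemma}

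\begin{proof}
Choose an eigenfunction $u_*$ and a point $z_0>0$ with $(Lu_*)(z_0)\ne0$. Let
\[
(Vu)(t)=\int_0^te^{-z_0(t-s)}u(s)\,ds .
\]
Both $V$ and $V^*$ preserve $\cD$, and $HV=V^*H$ on $\cD$. The kernel of $HV^*-VH$ is
\[
e^{-z_0(t+s)}\int_t^sh(y)e^{z_0y}dy=e^{-z_0t}k(s)-k(t)e^{-z_0s},
\]
where $k(t)=e^{-z_0t}\int_1^th(y)e^{z_0y}dy$ belongs to $L^2(\R_+)$.

Let $Hu=\lambda u$, and suppose that $F=Lu$ vanishes at $z_0$. Then
\[
HVu=\lambda V^*u,\qquad HV^*u=\lambda Vu+(u,k)e^{-z_0t}.
\]
So $(u,k)e^{-z_0t}=(H-\lambda)(V+V^*)u$ is orthogonal to $u_*$, which forces $(u,k)=0$. Hence $(V\pm V^*)u\in\ker(H\mp\lambda)$. Since $LVu=F/(z+z_0)$ and $LV^*u=-F/(z-z_0)$, we obtain
\begin{equation}\label{div}
F/(z^2-z_0^2)\in\cE_\lambda,\qquad zF/(z^2-z_0^2)\in\cE_{-\lambda}.
\end{equation}
Now take a nonzero $F\in\cE_\lambda$ vanishing at $z_0$ to order at least $d-1$. Apply \eqref{div} $d-1$ times and put $F_0=F/(z^2-z_0^2)^{d-1}$.
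\end{proof}

\begin{proposition}\label{chain}
Let $0<\lambda<\pi\min|p_\pm|$ and $r=\mu(\lambda)+\mu(-\lambda)\ge1$. Put $\lambda_0=-\lambda\sgn p_+$. There is $F_0\ne0$ such that $z^jF_0\in\cE_{(-1)^j\lambda_0}$ for $0\le j\le r-1$. Moreover, $(-1)^{r-1}=\sgn(p_+p_-)$.
\end{proposition}

\begin{proof}
Since $-\lambda_0\in I_+$, we have $\cE_{-\lambda_0}\subset z\,\cE_{\lambda_0}$ by \eqref{shift}. In particular $d=\mu(\lambda_0)\ge1$. Apply Lemma~\ref{str} to $\lambda_0$. The space $\cE_{-\lambda_0}$ contains $z^{2j+1}F_0$ for $j\le d-2$, and it lies in the span of these functions and $z^{2d-1}F_0$. This proves the first statement, and the functions $z^jF_0$, $j\le r-1$, span $\cE_\lambda+\cE_{-\lambda}$. As $z^rF_0$ is not in this span, \eqref{shift} shows that $(-1)^{r-1}\lambda_0\notin I_-$. This is the second statement.
\end{proof}

If $p_+p_-<0$, we get $\mu(\pm\lambda)=r/2$ and $\nu(\pm\lambda)=1$. If $p_+p_->0$, we get $\mu(\pm\lambda_0)=(r\pm1)/2$ and $\nu(\pm\lambda_0)=1\mp1$. In both cases the two sides of \eqref{mult} equal $r+1$.

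\medskip
{\bf 5.2.}
For a real measurable polynomially bounded $Q$, let $H[Q]$ be the Hankel operator with kernel \eqref{sign}. By Fubini's theorem,
\begin{equation}\label{LQL}
(H[Q]u)(t)=\int_0^\infty e^{-tz}Q(-\ln z)(Lu)(z)\,dz,\qquad u\in L^2(\R_+),
\end{equation}
and $(H[Q]u,u)=\int_0^\infty Q(-\ln z)|(Lu)(z)|^2dz$ for $u\in\cD$.

\begin{lemma}\label{Desc}
In the setting of Proposition~\ref{chain}, suppose that $H=H[\tilde Q]+B$, where $|(Bu,u)|<\lambda\|u\|^2$ for all nonzero $u\in\cD$. Suppose that $(-1)^N=\sgn(p_+p_-)$ and that, for some real $x_1,\dots,x_N$,
\begin{equation}\label{alt}
(\sgn p_+)\,\tilde Q(x)\prod_{l=1}^N(x-x_l)\ge0,\qquad x\in\R .
\end{equation}
Then $r+1\le N$.
\end{lemma}

\begin{proof}
Let $Lu_j=z^jF_0$, $0\le j\le r-1$. The moments
\[
M_j=\int_0^\infty\tilde Q(-\ln z)z^{2j}|F_0(z)|^2dz=(-1)^j\lambda_0\|u_j\|^2-(Bu_j,u_j)
\]
satisfy $(-1)^jM_j\sgn p_+<0$. Write $\prod_l(e^{-2x_l}-z^2)=\sum_{j=0}^N(-1)^jc_jz^{2j}$, where all $c_j>0$. If $N\le r-1$, then \eqref{alt} gives $\sum_j(-1)^jc_jM_j\sgn p_+\ge0$, a contradiction. Thus $N\ge r$. Since $N$ and $r-1$ have the same parity, $N\ge r+1$.
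\end{proof}

Let $h$ have a sign-function $Q$ with $N(\lambda)<\infty$. Put
\[
\tilde Q=\sgn Q\cdot\max(|Q|-\lambda/\pi,0),\qquad B=H[Q-\tilde Q].
\]
Then $|(Bu,u)|\le\lambda\pi^{-1}(\mathbf Cu,u)<\lambda\|u\|^2$. There are $N(\lambda)$ points dividing $\R$ into intervals on which $\tilde Q$ is alternately nonnegative and nonpositive. Moreover, $\tilde Q$ takes values of the sign of $p_\pm$ arbitrarily near $\pm\infty$, since otherwise \eqref{sign} would give $|p_\pm|\le\lambda/\pi$. So Lemma~\ref{Desc} applies with $N=N(\lambda)$. This completes the proof of Theorem~\ref{main}(iv).

\medskip
{\bf 5.3.}
Next we show that the eigenvalues form a bounded set; here no sign-function is required. Write $\Gamma(1-w)^{-1}=\sum_k\gamma_kw^k$ and put $Q_1=\sum_{k=0}^n\gamma_kP^{(k)}$. Recall that $\int_0^\infty e^{-s}e^{-w\ln s}ds=\Gamma(1-w)$ and that the derivatives of $P$ of order at least $n$ are bounded. Taylor's formula therefore gives
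\[
\int_0^\infty e^{-s}Q_1(x-\ln s)\,ds=P(x)+O(1).
\]
As $x\to\pm\infty$, the function $Q_1$ is bounded if $p_\pm$ is finite, and $Q_1/P\to1$ if $p_\pm$ is infinite. Take a large $x_0$. Put $\tilde Q=Q_1$ on each half-line $\pm x>x_0$ for which $p_\pm$ is infinite, and $\tilde Q=0$ elsewhere. The kernel of $B=H-H[\tilde Q]$ is $O(t^{-1})$, so that $B$ is bounded.

If $p_+$ and $p_-$ are infinite and of opposite signs, Lemma~\ref{Desc} with $N=1$ excludes eigenvalues with $|\lambda|>\|B\|$. If both are finite, $H$ is bounded. In the remaining cases we may suppose, changing the sign of $P$ if necessary, that $\tilde Q\ge0$ and that one of the intervals $I_\pm$ is $(0,\infty)$. Then $H\ge-\|B\|$. By Theorem~\ref{pair}, every positive eigenvalue $\lambda\notin\cT$ produces the eigenvalue $-\lambda$, whence $\lambda\le\|B\|$. The proof of Theorem~\ref{main}(i) is complete.

\medskip
{\bf 5.4.}
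We turn to (v). The function $P+c$ corresponds to $H_c=H+c\,\mathbf C$. Suppose that $H_c$ has an embedded eigenvalue or a multiple non-threshold eigenvalue. By Theorem~\ref{pair} and Lemma~\ref{str}, it then has a pair of eigenvalues $\pm\lambda_c$, $\lambda_c>0$, with unit eigenvectors $u_c^\pm$.

If this happens for uncountably many $c$, then by separability we can find such values $c$ and $c_j\ne c$ with $u_{c_j}^\pm\to u_c^\pm$ for both signs. We have
\[
\pm(\lambda_{c_j}-\lambda_c)(u_{c_j}^\pm,u_c^\pm)=(c_j-c)(\mathbf Cu_{c_j}^\pm,u_c^\pm).
\]
Hence $(\lambda_{c_j}-\lambda_c)/(c_j-c)$ tends both to $(\mathbf Cu_c^+,u_c^+)>0$ and to $-(\mathbf Cu_c^-,u_c^-)<0$. This contradiction finishes the proof of Theorem~\ref{main}.

Corollary~\ref{cor} follows. Zero is not an eigenvalue, by \eqref{LQL} and the uniqueness theorem for the Laplace transform. For an eigenvalue $\lambda\ne0$, part (iv) gives $2\le2\mu(\lambda)+\nu(\lambda)\le N(|\lambda|)\le N$. Finally, $N(|\lambda|)\ge2$ implies that $\pi|Q|>|\lambda|$ at some local extremum of $Q$.

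\section{Eigenvalues of maximal multiplicity}

{\bf 6.1.}
Let $Q$ be a real monic polynomial of degree $n$, and let $H=H[Q]$. Put
\[
q(y)=\pi^{-n}Q(\pi y)=\prod_{k=1}^n(y-y_k),\qquad\lambda=2\pi^{n+1}\ve,\quad\ve>0 .
\]

\begin{lemma}\label{Bax}
Let $N\ge2$, and let $g\not\equiv0$ be an entire solution of
\begin{equation}\label{BN}
q(y)g(y)=\ve\big(i^{-N}g(y-i)+i^Ng(y+i)\big)
\end{equation}
such that $|g(y)|\le C\la\Re y\ra^Ce^{-\pi N|\Re y|/2}$ for $|\Im y|\le1$. Then $\mu(\lambda)+\mu(-\lambda)\ge N-1$.
\end{lemma}

\begin{proof}
The functions $g_j(x)=e^{(N/2-j)x}g(x/\pi)$, $1\le j\le N-1$, are linearly independent and decay exponentially in the strip $|\Im x|\le\pi$. They satisfy
\[
2\pi Q(x)g_j(x)=(-1)^j\lambda\big(g_j(x+i\pi)+g_j(x-i\pi)\big).
\]
Taking Fourier transforms, we get $v_1(D)(Qg_j)=(-1)^j\lambda g_j$. Put $\sigma(z)=Q(-\ln z)$ and $F_j(z)=z^{-1/2}g_j(-\ln z)$. The last equation reads $\mathbf C(\sigma F_j)=(-1)^j\lambda F_j$. So $u_j=L(\sigma F_j)\in L^2(\R_+)$ satisfies $Lu_j=(-1)^j\lambda F_j$. By \eqref{LQL}, $Hu_j=(-1)^j\lambda u_j$.
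\end{proof}

\medskip
{\bf 6.2.}
We recall the solutions of \cite{Gu,PG} and verify the properties we need. Suppose that
\begin{equation}\label{gen}
y_k-y_l\notin i\Z\quad\text{for }k\ne l .
\end{equation}
Put
\[
B(y)=\prod_{k=1}^n\frac1{\Gamma(1-i(y-y_k))},\qquad K(y)=\sum_J\prod_{j\in J}\frac{-\ve^2}{q(y+ij)\,q(y+ij+i)} .
\]
Here $J$ runs over the finite subsets of $\{1,2,\dots\}$ containing no two consecutive integers, including the empty set. The series is dominated by $\prod_{j\ge1}(1+\ve^2|q(y+ij)q(y+ij+i)|^{-1})$. So it converges locally uniformly away from the points $y_k-ij$, $j\ge1$, and it is bounded in horizontal strips for large $|\Re y|$. Its terms have at most simple poles at these points, which are zeros of $B$. By the maximum principle, $BK$ is entire and $BK=B+O(\ve^2)$, locally uniformly in $y$ and in the roots.

We have
\[
B(y-i)=(-i)^nq(y)B(y),\qquad K(y-i)=K(y)-\frac{\ve^2K(y+i)}{q(y)q(y+i)} ;
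\]
for the second identity, separate the sets $J$ that contain $1$. It follows that $G(y)=\ve^{-iy}B(y)K(y)$ solves
\begin{equation}\label{Bn}
q(y)G(y)=\ve\big(i^nG(y-i)+i^{-n}G(y+i)\big).
\end{equation}
So does $G^*(y):=\overline{G(\bar y)}$. By the Stirling formula, both functions are $O(\la\Re y\ra^Ce^{\pi n|\Re y|/2})$ in horizontal strips. Their Wronskian
\[
W(y)=G(y-i)G^*(y)-G(y)G^*(y-i)
\]
satisfies $W^*(y)=W(y+i)=(-1)^nW(y)$. As $\ve\to0$,
\[
\ve W(y)\to(-i)^nq(y)B(y)B^*(y)=(-i/\pi)^n\prod_k\sinh\pi(y-y_k).
\]
By \eqref{gen} and Rouch\'e's theorem, for small $\ve$ the function $W$ has a unique zero $\delta_k$ near $y_k$. It depends continuously on $\ve$ and on the roots, and $\delta_k\to y_k$ as $\ve\to0$. Real roots give real $\delta_k$, and conjugate roots give conjugate $\delta_k$. Also $G(\delta_k)\ne0$, because $B(y_k)\ne0$.

\medskip
{\bf 6.3.}
Let $q$ have $N\ge2$ real roots, so that $n=N+2d$. For $\alpha\in\mathbb C^d$ put
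\begin{equation}\label{g}
Y(y)=\prod_{l=1}^d\sinh\pi(y-\alpha_l),\qquad g(y)=\frac{Y(y)G(y)-Y^*(y)G^*(y)}{\prod_{k=1}^n\sinh\pi(y-\delta_k)} .
\end{equation}
Under $y\mapsto y\pm i$ the coefficients of $G$ and $G^*$ acquire the factor $(-1)^{n+d}$. Since $(-1)^{n+d}i^n=i^{-N}$, the function $g$ solves \eqref{BN}. It is not identically zero because $W\not\equiv0$. It has the decay required in Lemma~\ref{Bax} because $d+n/2-n=-N/2$.

It remains to remove the poles. As $W(\delta_k)=0$, equation \eqref{Bn} shows that $G^*$ is a constant multiple of $G$ on the set $\delta_k+i\Z$. Therefore $g$ is entire provided that
\begin{equation}\label{quant}
Y(\delta_k)G(\delta_k)=Y^*(\delta_k)G^*(\delta_k),\qquad k=1,\dots,n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
After a small perturbation preserving $N$, we may assume that the roots $y_k^0$ of $Q_0(\pi y)$ satisfy \eqref{gen}. We keep the non-real roots fixed, and let the real ones range over a small cube $|y_k-y_k^0|\le\epsilon$. All limits below are uniform on this cube.

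Conditions \eqref{quant} at conjugate points are equivalent. Number the roots so that $y_1,\dots,y_d$ lie in the lower half-plane. The corresponding conditions are
\[
Y(\delta_l)=\rho_lY^*(\delta_l),\qquad\rho_l=G^*(\delta_l)/G(\delta_l)=O(\ve^{2|\Im\delta_l|}),\qquad l=1,\dots,d .
\]
For $\rho=0$ this system has the solution $\alpha_l=\delta_l$. Its Jacobian in $\alpha$ at this solution is diagonal and, by \eqref{gen}, invertible. By the real implicit function theorem, for small $\ve$ the system has a solution $\alpha$ which depends continuously on the real roots, and $\alpha_l\to y_l$ as $\ve\to0$.

For a real root, \eqref{quant} means that the number
\[
(YG)(\delta_k)=e^{i\delta_k|\ln\ve|}(YBK)(\delta_k)
\]
is real. If the cube and $\ve$ are small, the last factor stays in a fixed disc not containing zero. So $(YG)(\delta_k)$ has a continuous argument
\begin{equation}\label{arg}
\Psi_k=\delta_k|\ln\ve|+O(1)=(y_k+o(1))|\ln\ve| .
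\end{equation}
Let $j_k$ be the integer part of $y_k^0|\ln\ve|/\pi$. For small $\ve$ the function $\Psi_k-\pi j_k$ has opposite signs on the faces $y_k=y_k^0\pm\epsilon$. By the Poincar\'e--Miranda theorem, these $N$ functions have a common zero in the cube. At that point all conditions \eqref{quant} hold, and Lemma~\ref{Bax} gives $r=\mu(\lambda)+\mu(-\lambda)\ge N-1$. Both sides of \eqref{mult} equal $r+1$, and they do not exceed $N$ by \eqref{new}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Let $\gamma$ be Euler's constant. From
\[
\ln\Gamma(1-w)=\gamma w+\pi^2w^2/12+\zeta(3)w^3/3+\cdots
\]
we find that $Q(x+\gamma)=x^3+(b-\pi^2/2)x$. If $b\ge\pi^2/2$, then $Q$ changes sign once, and Corollary~\ref{cor} applies.

Let $b<\pi^2/2$. A translation of $Q$ corresponds to a dilation of $t$ and does not change the spectrum. So we may take $q(y)=y(y^2-y_1^2)$ with $y_1>0$. Now $d=0$ and $Y=1$. Since $q$ is odd, $G^*(y)=G(-y)$. Hence $G-G^*$ is odd, and $W(-y)=W(y+i)=-W(y)$. Thus the points $\delta_k$ are $0$ and $\pm\delta_1$, and \eqref{quant} reduces to the single condition $\Psi_1\in\pi\Z$. By \eqref{arg}, $\Psi_1$ is a continuous function of $\ve$ tending to infinity as $\ve\to0$. So this condition holds for a sequence $\ve_j\to0$. By Lemma~\ref{Bax} and \eqref{mult}, the points $\pm2\pi^4\ve_j$ are eigenvalues. They are embedded, because $I_+\cup I_-=\R\setminus\{0\}$.
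\end{proof}

\end{document}
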